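\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\tr}{tr}

\title{Wigner transform and aperiodic quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aperiodic Fourier quasicrystals become abundant as soon as uniform
discreteness is given up. We prove that none of them is a Wigner
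transform. More precisely, with no assumption on separation, density
or growth, the Wigner transform $W(\mu)$ of a tempered distribution
on $\R^d$ has a locally finite spectrum if and only if $\mu$ is a
metaplectic image of a generalized Dirac comb. The same conclusion
holds when $W(\mu)$ has a locally finite support and slowly
increasing coefficients. Two constructions mark the limits of this
rigidity. There is a Wigner transform which is a measure with locally
finite, aperiodic support and rapidly growing total variation, and
there is an aperiodic Fourier quasicrystal which is the sum of two
Wigner transforms.
\end{abstract}

\section{Introduction}

Throughout the paper a subset of $\R^d$ is called \emph{discrete} if
it has finitely many points in each ball, and \emph{uniformly
discrete} (u.d.) if the distances between its points are bounded
below. The \emph{spectrum} of a tempered distribution is the support
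of its Fourier transform. A tempered distribution is a \emph{Fourier
quasicrystal} if both it and its Fourier transform are measures with
discrete support.

The difference between the two notions of discreteness is the central
fact of the subject. Lev and Olevskii \cite{LO1} proved that a
quasicrystal with u.d.\ support and spectrum, assumed positive if
$d>1$, is a finite combination of translated and modulated copies of
a lattice Dirac comb. Lev and Reti \cite{LR} extended this to
distributions on the line. For discrete sets the statement fails in
many different ways \cite{Gu,LO2,Ko,Me,KNS}. It fails even for unit
masses on a u.d.\ set, as Kurasov and Sarnak \cite{KS} discovered.
Quasicrystals with unit or positive integer masses are described in
\cite{OU,AK,We}.

Boggiatto, Fern\'andez, Galbis and Oliaro \cite{BFGO1} proposed to
impose quasicrystal conditions on the Wigner transform $W(\mu)$. They
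showed that $\mu$ is a quasicrystal when $W(\mu)$ is a measure
carried by a product of two u.d.\ sets. They also pointed out that,
without the product structure, metaplectic images of Dirac combs have
to be taken into account. Their study continues in \cite{BFGO2}, again
under hypotheses of uniform discreteness. This leaves aside the
question of whether the aperiodic quasicrystals, which are the objects
of main interest, have counterparts among Wigner transforms. We answer
it here.

\medskip
A \emph{generalized Dirac comb} on $\R^d$ is a finite linear
combination of distributions
\begin{equation}\label{eq:comb}
\sum_{n\in\Z^d}n^\alpha e^{2\pi i\theta\cdot n}\,\delta^{(\beta)}_{n+\tau},
\qquad \theta,\tau\in\R^d,\quad \alpha,\beta\in\mathbb N_0^d .
\end{equation}
A distribution $\sum_{z}\sum_{|\alpha|\le n}c_{z,\alpha}\delta_z^{(\alpha)}$
with discrete support is \emph{slowly increasing} if
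$\sum_{z,\alpha}|c_{z,\alpha}|(1+|z|)^{-M}<\infty$ for some $M$. Our
main result is the following.

\begin{theorem}\label{th:main}
For $\mu\in\Sc'(\R^d)$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $W(\mu)$ has discrete spectrum.
\item[(ii)] $W(\mu)$ has discrete support and is slowly increasing.
\item[(iii)] $\mu$ is the image of a generalized Dirac comb under a
metaplectic operator.
\end{itemize}
When they hold, the support and the spectrum of $W(\mu)$ are each
contained in finitely many translates of a lattice.
\end{theorem}

In particular, a Wigner transform which is a Fourier quasicrystal
always comes from Poisson's formula (Corollary \ref{cor:fq}). No bound
on the number of points in a ball is assumed in (i) or (ii). Uniform
discreteness is part of the conclusion.

One might expect the growth condition in (ii) to be superfluous, as it
is in (i). It is not.

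\begin{theorem}\label{th:wild}
There is $\mu\in\Sc'(\R)$ such that $W(\mu)$ is a measure whose
support is discrete and cannot be covered by finitely many translates
of lattices.
\end{theorem}

The rigidity also disappears when one passes from pure states to
mixtures of two states.

\begin{theorem}\label{th:two}
There are measures $\mu_1,\mu_2$ on $\R$ such that
$W(\mu_1)+W(\mu_2)$ is a Fourier quasicrystal with the following
properties. This measure and its Fourier transform have bounded masses
and $O(R^3)$ atoms in the disc of radius $R$ about the origin. Neither
its support nor its spectrum can be covered by finitely many
translates of lattices.
\end{theorem}

Theorem \ref{th:main} is proved in Section \ref{sec:proof}. The method
of \cite{LO1}, which bounds the density of a difference set, is not
available when the density is unbounded. We show instead that the
time-frequency shifts of $\mu$ satisfy many finite linear relations.
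These control the support well enough to allow us to multiply the
masses by arbitrary real exponentials of the group that it generates.
The quadratic identity satisfied by a Wigner transform survives this
deformation. A convexity argument and a maximum principle then confine
the support to finitely many cosets of a lattice. We treat measures
first and then reduce the general case to them.

Some ingredients have antecedents elsewhere. The relations come from a
dimension count over F\o lner sets, as in Tamari's proof of the Ore
condition. Comparing the terms of a relation by means of real
characters is the idea behind the invariants of Bergman \cite{Be},
Bieri and Strebel \cite{BS} and, for twisted group algebras, Brookes
and Groves \cite{BG}. Finite generation of the frequency group and a
bound for heights in it are also steps in Wei's work \cite{We} on
integer masses. We use no result from these papers.

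Section \ref{sec:examples} contains the proofs of Theorems
\ref{th:wild} and \ref{th:two}. The first one adds up periodic
measures with long gaps, a device used in \cite{Ko,Me} and, to produce
a total variation which is not tempered, by Favorov \cite{Fa}. Section
\ref{sec:matrix} deals with the matrix-Wigner transform.

\section{Notation}

The pairing $\br{f,\varphi}$ between $\Sc'$ and $\Sc$ is antilinear in
$\varphi$. We write $D=2d$ and $\br z=1+|z|$. Lattices have full rank.
For the standard facts below see \cite{Fo,Gr}.

For $z=(x,\omega)$ and $z'=(x',\omega')$ in $\R^D$ put
$[z,z']=\omega\cdot x'-\omega'\cdot x$ and
$\rho(z)f(t)=e^{2\pi i\omega\cdot(t-x/2)}f(t-x)$. Then
$\rho(z)\rho(z')=e^{\pi i[z,z']}\rho(z+z')$. To each symplectic matrix
$S$ there corresponds a metaplectic operator $\widehat S$, an
automorphism of $\Sc'(\R^d)$ with
$\widehat S\rho(z)\widehat S^{-1}=\rho(Sz)$. We denote by $J_w$ the
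multiplication by $e^{2\pi i[w,\cdot]}$ on $\R^D$.

The cross-Wigner transform and the ambiguity function,
$$
W(f,h)(x,\omega)=\int f(x+\tfrac t2)\overline{h(x-\tfrac t2)}
e^{-2\pi i\omega\cdot t}dt,\qquad A(f,h)(z)=\br{f,\rho(z)h},
$$
extend to sequentially continuous maps
$\Sc'(\R^d)\times\Sc'(\R^d)\to\Sc'(\R^D)$, and they vanish only if $f$
or $h$ does. We put $W(f)=W(f,f)$, $A(f)=A(f,f)$ and
$\check h(t)=h(-t)$. One has
\begin{gather}
W(f,h)(z)=2^dA(f,\check h)(2z),\qquad
\widehat{W(f,h)}(x,\omega)=A(f,h)(-\omega,x),\label{eq:WA}\\
A(\rho(u)f,\rho(v)h)(z)=e^{\pi i([u+v,z]+[u,v])}A(f,h)(z-u+v).
\label{eq:cov}
\end{gather}

Let $g(t)=2^{d/4}e^{-\pi|t|^2}$, let $G_f(u)=\br{f,\rho(u)g}$, and let
$$
\Phi_{u,v}(z)=A(\rho(u)g,\rho(v)g)(z)
=e^{\pi i([u+v,z]+[u,v])}e^{-\pi|z-u+v|^2/2}.
$$
Moyal's formula and a direct computation give
\begin{equation}\label{eq:moyal}
G_f(u)\overline{G_h(v)}=\br{A(f,h),\Phi_{u,v}},\qquad
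\Phi_{u+w,v+w}=e^{\pi i[u-v,w]}J_w\Phi_{u,v}.
\end{equation}
We shall use the maximal functions of Peetre type
$$
f_N^*(w)=\sup_{u\in\R^D}|G_f(u)|\br{u-w}^{-N}.
$$
They decrease with $N$, are finite for large $N$, are positive if
$f\ne0$, and satisfy $f^*_N(w')\le\br{w-w'}^Nf_N^*(w)$. The inversion
formula $f=\int G_f(u)\rho(u)g\,du$ and \eqref{eq:moyal} imply
\begin{equation}\label{eq:test}
|\br{A(f,h),J_wk}|\le\|k\|_{(N)}\,f_N^*(w)\,h_N^*(w),
\qquad k\in\Sc(\R^D),
\end{equation}
where $\|k\|_{(N)}=\iint|\br{\Phi_{u,v},k}|\br u^N\br v^Ndu\,dv$. This
is a continuous seminorm on $\Sc(\R^D)$, because
$|\br{\Phi_{u,v},k}|$ is, after a linear change of variables, the
modulus of a short-time Fourier transform of $k$.

A tempered distribution $V$ on $\R^D$ with discrete support $Z$ has a
finite order $n$. We write it as $V=\sum_{z\in Z}c_z(\cdot-z)$, where
the $c_z$ belong to the finite-dimensional space $E_n$ of
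distributions of order at most $n$ supported at the origin. We fix a
norm on $E_n$ and put $c_z=0$ for $z\notin Z$. If $n=0$ we regard the
$c_z$ as numbers. The operator $J_w$ acts on $E_n$ with norm
$O(\br w^n)$. If $V=A(\mu,\nu)$, then \eqref{eq:test}, applied to
finitely many test functions supported near $z$, gives
\begin{equation}\label{eq:lower}
\|J_{-w}c_z\|\le C_{z,N}\,\mu_N^*(w)\,\nu_N^*(w),\qquad w\in\R^D .
\end{equation}

\section{The proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{definition}
A distribution $f\in\Sc'(\R^d)$ is \emph{regular} if $f\neq0$ and
there are $C,M,r>0$ such that
\begin{equation}\label{eq:reg}
|G_f(u)|\le C\br{u-w}^M\max_{|v-w|\le r}|G_f(v)|
\qquad\text{for all }u,w\in\R^D.
\end{equation}
Given a lattice $L\subset\R^D$, we say that $f$ is \emph{$L$-finite}
if the distributions $\rho(l)f$, $l\in L$, span a finite-dimensional
space.
\end{definition}

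If \eqref{eq:reg} holds, then $f_N^*\asymp f_M^*$ for each $N\ge M$.
Conversely, $f\ne0$ is regular if $f_M^*$ is finite and
$f_M^*\le Cf_{M+1}^*$. Indeed, the points with $\br{u-w}\ge2C$ then
contribute at most $\frac12f^*_{M+1}(w)$ to the supremum that defines
$f_{M+1}^*(w)$.

Most of this section is devoted to the following statement.

\begin{proposition}\label{pr:main}
Let $\mu,\nu\in\Sc'(\R^d)$, with $\mu\ne0$ and $\nu$ regular. If
$A(\mu,\nu)$ has discrete support, then there is a lattice $L$ such
that $\mu$ and $\nu$ are $L$-finite.
\end{proposition}

We begin by checking that regularity holds in the situations of
Theorem \ref{th:main}.

\begin{lemma}\label{lem:regular}
Let $\mu,\nu\ne0$ and let $V=A(\mu,\nu)$ have discrete support. If
$\mu=\nu$, or if $V$ is slowly increasing, then $\nu$ is regular.
\end{lemma}

\begin{proof}
Let $\mu=\nu$. By \eqref{eq:moyal} with $u=v$, the Fourier transform
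of $|G_\nu|^2$ is a rotation of $e^{-\pi|z|^2/2}V$. Choose a Schwartz
function $h\ge0$, with $h\ge1$ on the unit ball, whose spectrum lies
in a sufficiently small ball about $0$. Then $P=|G_\nu|^2*h$ has its
spectrum in $\{0\}$, so it is a polynomial, of degree at most $2M$
say. With $m(w)=\max_{|u-w|\le1}P(u)$ we have
$$
\int_{|v-u|\le1}|G_\nu(v)|^2dv\le P(u)\le C\br{u-w}^{2M}m(w).
$$
The inversion formula gives
$|G_\nu(u)|\le\int|G_\nu(v)|e^{-\pi|u-v|^2/2}dv$, and it follows that
$(\nu_M^*)^2\le Cm$. On the other hand $m\le C(\nu^*_{M+1})^2$,
because $h$ decreases rapidly. Hence $\nu$ is regular.

Now let $V$ be slowly increasing. Choose finitely many points $z_j$
such that the $c_{z_j}$ span the same space as all the $c_z$, and put
$m(w)=\max_j\|J_{-w}c_{z_j}\|$. Then $\|J_{-w}c_z\|\le C\|c_z\|m(w)$,
and so
$$
|\br{V,J_wk}|\le C\,m(w)\sum_{z}\|c_z\|\max_{|\alpha|\le n}|\partial^\alpha k(z)|,
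\qquad k\in\Sc(\R^D).
$$
Taking $k=\Phi_{u-w,v-w}$ we find $M$ such that
$$
|G_\mu(u)G_\nu(v)|\le C\,m(w)\br{u-w}^M\br{v-w}^M .
$$
Together with \eqref{eq:lower} this gives
$\mu_M^*\nu_M^*\le Cm\le C'\mu^*_{M+1}\nu^*_{M+1}$. Therefore
$\nu_M^*\le C'\nu^*_{M+1}$.
\end{proof}

The use of regularity is that it makes $A(f,\nu)$ determined by its
restriction to a fixed cube.

\begin{lemma}\label{lem:local}
Let $\nu\ne0$ satisfy \eqref{eq:reg} with constants $C,M,r$.
\begin{itemize}
\item[(a)] For each $N\ge M$ there is an integer $K=K(d,C,M,r,N)$ with
this property: if $f_N^*$ is finite and $A(f,\nu)$ vanishes on
$(-K,K)^D$, then $f=0$.
\item[(b)] If $\mu\ne0$ and $A(\mu,\nu)$ has discrete support and
order $n$, then $\mu$ is regular, and
$\mu_N^*(w)\nu_N^*(w)=O(\br w^n)$ for large $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $k_a=\Phi_{0,-a}$. Choose $K$ and a smooth function $\kappa$,
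compactly supported in $(-K,K)^D$, such that
$\|(1-\kappa)k_a\|_{(N)}\le1/(2C)$ for $|a|\le r$. For each $w$ there
is such an $a$ with $\nu_N^*(w)\le C|G_\nu(w-a)|$. Since
$|G_f(w)G_\nu(w-a)|=|\br{A(f,\nu),J_wk_a}|$, we obtain from
\eqref{eq:test} that
\begin{equation}\label{eq:absorb}
|G_f(w)|\le\frac{C}{\nu_N^*(w)}\sup_{|a|\le r}
|\br{A(f,\nu),J_w(\kappa k_a)}|+\frac12f_N^*(w).
\end{equation}
In case (a) the first term on the right is zero. Multiplying by
$\br w^{-N}$ and taking the supremum we get
$f_N^*(0)\le\frac12f_N^*(0)$, so $f=0$.

For (b) take $N\ge M+n$ such that $\mu_N^*$ is finite, and put
$m(w)=\max_{z\in\supp\kappa}\|J_{-w}c_z\|$. For $f=\mu$ the first term
on the right of \eqref{eq:absorb} is $O(b(w))$, where $b=m/\nu_N^*$.
Since $\nu_N^*\asymp\nu_M^*$, we have
$b(w')\le C'\br{w-w'}^{M+n}b(w)$. Hence \eqref{eq:absorb} gives
$\mu_N^*\le C''b+\frac12\mu_N^*$, that is,
$\mu_N^*\nu_N^*\le2C''m$. Now $m(w)=O(\br w^n)$, and
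$m=O(\mu^*_{N+1}\nu^*_{N+1})$ by \eqref{eq:lower}. Both assertions
follow.
\end{proof}

For a given $\mu$, one value of $K$ in (a) serves for all finite
combinations $f$ of time-frequency shifts of $\mu$. Since
$A(\mu,h)(z)=\overline{A(h,\mu)(-z)}$, there is a similar statement in
the second variable when $\mu$ is regular.

\begin{lemma}\label{lem:finite}
\begin{itemize}
\item[(a)] A distribution $\mu\ne0$ is $L$-finite for some lattice $L$
if and only if $\mu=\widehat S\sigma$, with $S$ symplectic and
$\sigma$ a generalized Dirac comb. One can then take $L=S\Z^D$, in
which case the operators $\rho(l)$, $l\in L$, commute.
\item[(b)] If $\mu$ and $\nu$ are $L$-finite, then the support of
$A(\mu,\nu)$ is contained in finitely many translates of a lattice.
\item[(c)] Let $\mu,\nu$ be regular and let $A(\mu,\nu)$ have discrete
support $Z$. Then $\mu$ is $L$-finite if and only if $Z$ is contained
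in finitely many translates of $L$. The same holds for $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $U$ be the span of the $\rho(l)\mu$, $l\in L$, and suppose
that $\dim U<\infty$. Taking determinants on $U$ in
$\rho(l)\rho(l')=e^{2\pi i[l,l']}\rho(l')\rho(l)$ shows that $[l,l']$
is rational for $l,l'\in L$. A symplectic basis of the rational span
of $L$ generates a lattice $S\Z^D$ commensurable with $L$. So $\mu$ is
$S\Z^D$-finite, and $\sigma=\widehat S^{-1}\mu$ is $\Z^D$-finite.

For each $j$ a non-zero polynomial in $e^{2\pi it_j}$ annihilates
$\sigma$. Thus
$\sigma=\sum_{\tau,\beta}\sum_na_{\tau,\beta}(n)\delta^{(\beta)}_{n+\tau}$,
with finitely many $\beta$ and finitely many $\tau$, distinct modulo
$\Z^d$. The translates of each sequence $a_{\tau,\beta}$ span a
finite-dimensional space, so it is an exponential polynomial. As it
grows at most polynomially, its exponentials are unimodular. Hence
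$\sigma$ is a generalized Dirac comb. Conversely, each distribution
\eqref{eq:comb} is clearly $\Z^D$-finite.

(b) By \eqref{eq:cov} the distributions
$J_lA(\mu,\nu)=A(\rho(l)\mu,\rho(l)\nu)$, $l\in L$, span a
finite-dimensional space. So for each $l$ in a basis of $L$ a non-zero
polynomial in $e^{2\pi i[l,z]}$ annihilates $A(\mu,\nu)$. On the
support, $[l,z]$ therefore takes finitely many values modulo $\Z$.

(c) The support of $A(\rho(l)\mu,\nu)$ is $Z+l$. If $\mu$ is
$L$-finite, finitely many of the sets $Z+l$ cover all the others. Then
$Z+L$ is discrete, and so it consists of finitely many cosets of $L$.
Conversely, if $Z+L$ is discrete, the restrictions of the
$A(\rho(l)\mu,\nu)$ to $(-K,K)^D$ span a finite-dimensional space, and
$\mu$ is $L$-finite by Lemma \ref{lem:local}(a). The argument for
$\nu$ is the same.
\end{proof}

\medskip
In the next four lemmas $\mu$ and $\nu$ are as in Proposition
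\ref{pr:main} and $A(\mu,\nu)$ is a \emph{measure}:
$$
V=A(\mu,\nu)=\sum_{z\in Z}c_z\delta_z,\qquad c_z\ne0\ \text{ for }z\in Z.
$$
By Lemma \ref{lem:local}(b), $\mu$ is regular and
$|G_\mu(w+a)G_\nu(w)|\le C\br a^N$. As a function of $w$, the left side
is a rotation of the modulus of the Fourier transform of
$\overline{\Phi_{a,0}}\,V$. An atom of a measure is bounded by the
supremum of its Fourier transform, so
\begin{equation}\label{eq:poly}
|c_z|\le C\br z^N .
\end{equation}

Consider the infinite matrix
$$
\mathcal T(x,f)=e^{\pi i[x,f]}c_{x+f},\qquad x,f\in\R^D.
$$
By \eqref{eq:cov}, its column $f$ lists the masses of
$A(\rho(-f)\mu,\nu)$ and its row $x$ lists those of
$A(\mu,\rho(x)\nu)$. Put $Q_j=[-K-j,K+j)^D$, with $K$ a large integer.
Lemma \ref{lem:local}(a) gives the following property.
\begin{itemize}
\item[$(*)$] A finite linear combination of columns of $\mathcal T$
which vanishes on $Q_0$ vanishes identically. The same is true for
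rows.
\end{itemize}

Let $\Gamma$ be the group generated by $\Z^D$ and the finite set
$Z\cap(Q_0+Q_3)$. It is finitely generated, but it may be dense in
$\R^D$. Let $\bar f$ be the class of $f\in\Gamma$ in $\Gamma/\Z^D$. For
$E\subset\R^D$ and a finite set $\Omega\subset\Gamma/\Z^D$ put
$$
X(E,\Omega)=\{f\in\Gamma\cap E:\ \bar f\in\Omega\}.
$$
If $E$ is a half-open cube of integer side, this set has exactly
$|E|\,\#\Omega$ elements. We recall the F\o lner property of abelian
groups: for every finite non-empty $\Sigma\subset\Gamma/\Z^D$ and
$\varepsilon>0$ there is a finite non-empty $\Omega$ with
\begin{equation}\label{eq:folner}
\#(\Omega+\Sigma-\Sigma)\le(1+\varepsilon)\#\Omega .
\end{equation}

\begin{lemma}\label{lem:fg}
$Z$ is contained in $\Gamma$.
\end{lemma}

\begin{proof}
Let $\col(E,\Omega)$ and $\row(E,\Omega)$ be the dimensions of the
spaces spanned by the columns and by the rows indexed by
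$X(E,\Omega)$. Let $\Sigma$ be the image of $Z\cap(Q_0+Q_3)$ in
$\Gamma/\Z^D$. It is non-empty by $(*)$. If $x\in Q_0$,
$f\in X(Q_3,\Omega)$ and $\mathcal T(x,f)\ne0$, then
$x\in X(Q_0,\Sigma-\Omega)$. Using $(*)$ first for columns and then for
rows, we get
$$
\col(Q_3,\Omega)\le\row(Q_0,\Sigma-\Omega)\le\col(Q_0,\Omega+\Sigma-\Sigma).
$$
So for $\Omega$ as in \eqref{eq:folner},
\begin{equation}\label{eq:flat}
\col(Q_3,\Omega)\le\col(Q_0,\Omega)+\varepsilon|Q_0|\,\#\Omega .
\end{equation}

We claim that if $a\in\R^D$ and $Z$ misses $a+(\Gamma\cap Q_1)$, then
it misses $a+(\Gamma\cap Q_2)$. Suppose instead that $a+f_0\in Z$ with
$f_0\in\Gamma\cap Q_2$. Let $\delta>0$ be smaller than the distance
from $a+f_0$ to the rest of $Z$. The set
$X([0,1)^D,\Omega-\bar f_0)$ has a subset $Y$ of diameter less than
$\delta$ with $\#Y\ge\gamma\,\#\Omega$, where $\gamma>0$ depends only
on $\delta$ and $D$. The rows $a-y$, $y\in Y$, vanish in the columns
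indexed by $X(Q_0,\Omega)$. In the columns $f_0+y'\in X(Q_3,\Omega)$,
$y'\in Y$, they form an invertible diagonal matrix. Hence
$$
\col(Q_3,\Omega)\ge\col(Q_0,\Omega)+\gamma\,\#\Omega ,
$$
which contradicts \eqref{eq:flat} for small $\varepsilon$.

The claim lets us pass from $a$ to $a\pm e_j$, where the $e_j$ are the
standard basis vectors. So if $Z$ misses $a+(\Gamma\cap Q_1)$, it
misses all of $a+\Gamma$. Every coset of $\Gamma$ has a representative
$a\in[0,1)^D$. Thus every coset which meets $Z$ meets $Z\cap Q_2$, and
this set lies in $\Gamma$.
\end{proof}

A finite non-empty set $F\subset\Gamma$ will be called a
\emph{relation} if $\sum_{f\in F}q_f\mathcal T(\cdot,f)=0$ for some
non-zero numbers $q_f$. A relation has at least two elements.
Evaluating at $x=z-f_0$ we obtain
\begin{equation}\label{eq:neighbour}
|c_z|\le C_F\max_{f\in F\setminus\{f_0\}}|c_{z+f-f_0}|
\qquad\text{for all }z\in Z,\ f_0\in F.
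\end{equation}

\begin{lemma}\label{lem:relations}
For every discrete subgroup $H\subset\Gamma$ of rank less than $D$
there is a relation whose elements are distinct modulo $H$.
\end{lemma}

\begin{proof}
Let $E=[0,R)^D$, with $R$ a large integer, and let $\Sigma$ be the
image of $Z\cap(Q_0+E)$ in $\Gamma/\Z^D$. Choose $\Omega$ as in
\eqref{eq:folner} with $\varepsilon=1$. Each coset of $H$ has at most
$C_HR^{D-1}$ points in $E$. So $X(E,\Omega)$ contains at least
$R\,\#\Omega/C_H$ points which are distinct modulo $H$. On $Q_0$ the
corresponding columns are supported in $X(Q_0,\Sigma-\Omega)$, a set
with at most $2|Q_0|\,\#\Omega$ elements. For $R>2C_H|Q_0|$ these
columns are linearly dependent on $Q_0$, and hence everywhere by
$(*)$.
\end{proof}

Let $\Hom(\Gamma,\R)$ be the space of all additive maps
$\Gamma\to\R$, continuous or not. Its dimension is the rank of
$\Gamma$. We identify $p\in\R^D$ with the map $f\mapsto p\cdot f$, so
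that $\R^D\subset\Hom(\Gamma,\R)$.

\begin{lemma}\label{lem:height}
For every $\ell\in\Hom(\Gamma,\R)$ we have $\ell(z)=o(|z|^2)$ as
$z\to\infty$ in $Z$. Consequently $\#\{z\in Z:|z|\le R\}$ grows at
most polynomially in $R$.
\end{lemma}

\begin{proof}
For each of the countably many non-discrete subgroups of $\Gamma$ fix
a basis $(f_i)$ and real numbers $a_i$, not all zero, with
$\sum a_if_i=0$. Call $\ell$ \emph{generic} if all the corresponding
sums $\sum a_i\ell(f_i)$ are non-zero. This excludes countably many
hyperplanes, so the generic maps form a symmetric spanning set. It
suffices to prove that $\ell(z)\le\varepsilon|z|^2+C_\varepsilon$ on
$Z$ for generic $\ell$ and small $\varepsilon>0$. The second assertion
follows from the first, applied to the coordinates in a basis of
$\Gamma$.

We first show that there are a finite family $\mathcal F$ of relations
and $C_0,\eta>0$ such that, for every $p\in\R^D$ with $|p|\ge C_0$,
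\begin{equation}\label{eq:gap}
\text{some }F\in\mathcal F\text{ has }\ |(\ell-p)(f-f')|\ge\eta\
\text{ for all distinct }f,f'\in F.
\end{equation}
Suppose not, and enumerate the relations. There are $p_j\to\infty$
such that each of the first $j$ relations contains two points with
$|(\ell-p_j)(f-f')|<1/j$. Passing to a subsequence, we may assume that
$(\ell-p_j)(f)$ converges in $[-\infty,\infty]$ for every
$f\in\Gamma$. Let $H$ be the subgroup on which the limit is $0$. If
$f_i\in H$ and $\sum a_if_i=0$, then
$\sum a_i\ell(f_i)=\sum a_i(\ell-p_j)(f_i)\to0$. Since $\ell$ is
generic, $H$ is discrete. Its rank is less than $D$, for otherwise
$(p_j)$ would be bounded. The relation given by Lemma
\ref{lem:relations} for this $H$ contradicts the choice of the $p_j$.

Let $\Delta$ be the finite set formed by $e_1,\dots,e_D$ and all
differences of two distinct elements of a relation in $\mathcal F$.
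Fix $0<\varepsilon<\eta$. Take $R$ so large that $Z$ meets $[-R,R]^D$
and
\begin{equation}\label{eq:R}
2\varepsilon(R-1)\ge\eta+\max_{h\in\Delta}|\ell(h)|.
\end{equation}
We maximize
$$
\Psi(z,s)=\ell(z)-\varepsilon\sum_{h\in\Delta}s_h^2
\quad\text{subject to}\quad z\in Z,\ \ s\in[-R,R]^\Delta,\ \
z=\sum_{h\in\Delta}s_hh .
$$
Since $Z$ is discrete, the maximum is attained at some $(z,s)$. For
this $z$, the vector $s$ minimizes a convex function under affine
constraints. So there is a Lagrange multiplier $p\in\R^D$ such that
each $s_h$ is the point of $[-R,R]$ closest to
$p\cdot h/(2\varepsilon)$.

Suppose that $|p|\ge C_0$. Take $F$ from \eqref{eq:gap} and let $f_0$
minimize $\ell-p$ on $F$. By \eqref{eq:neighbour} there is
$h=f-f_0\in\Delta$ with $z+h\in Z$ and $\ell(h)-p\cdot h\ge\eta$.
By \eqref{eq:R},
$$
2\varepsilon s_h\le\max(p\cdot h,-2\varepsilon R)\le\ell(h)-\eta ,
$$
and in particular $s_h\le R-1$. We may therefore replace $z$ by $z+h$
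and $s_h$ by $s_h+1$. This increases $\Psi$ by
$\ell(h)-2\varepsilon s_h-\varepsilon\ge\eta-\varepsilon>0$, which is
impossible.

Thus $|p|<C_0$. It follows that $s$ and $z$ are bounded independently
of $R$, and so the maximum is at most a constant $C_\varepsilon$
independent of $R$. Any given $z'\in Z$ is admissible for large $R$,
with $s_{e_j}=z'_j$ and the other $s_h$ equal to zero. Hence
$\ell(z')-\varepsilon|z'|^2\le C_\varepsilon$.
\end{proof}

The next lemma is the one which fails for a sum of two ambiguity
functions.

\begin{lemma}\label{lem:linear}
Let $\mathcal Y$ be the set of all $y\in\Hom(\Gamma,\R)$ such that
$$
\sup_{z\in Z}|c_z|e^{y(z)-\varepsilon|z|}<\infty
\qquad\text{for every }\varepsilon>0 .
$$
Then $\mathcal Y$ is a linear subspace, and
$\Hom(\Gamma,\R)=\R^D\oplus\mathcal Y$.
\end{lemma}

\begin{proof}
The set $\mathcal Y$ is convex, and it contains $0$ by
\eqref{eq:poly}. We shall prove that it meets each coset $y+\R^D$ in
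exactly one point. The resulting section of the quotient map then
preserves the origin and convex combinations. It is therefore linear,
and the lemma follows.

By \eqref{eq:poly} and Lemma \ref{lem:height} the series
$$
\Theta_y(u,v)=\sum_{z\in Z}c_ze^{y(z)}\overline{\Phi_{u,v}(z)}
$$
converges absolutely and locally uniformly. We claim that
\begin{equation}\label{eq:rankone}
\Theta_y(u,v)\Theta_y(u',v')=\Theta_y(u,v')\Theta_y(u',v).
\end{equation}
For $y=0$ this follows from \eqref{eq:moyal}. In that identity,
translate the four variables by $w$. A common unimodular factor
cancels, and we are left with
$$
\sum_{z,z'\in Z}c_zc_{z'}\Big(\overline{\Phi_{u,v}(z)\Phi_{u',v'}(z')}
-\overline{\Phi_{u,v'}(z)\Phi_{u',v}(z')}\Big)e^{-2\pi i[w,z+z']}=0
$$
for all $w$. By uniqueness for absolutely convergent trigonometric
series, the terms with a given value $s$ of $z+z'$ add up to zero.
Multiplying by $e^{y(s)}=e^{y(z)}e^{y(z')}$ and summing over $s$ gives
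\eqref{eq:rankone}.

The function $w\mapsto\Theta_y(w,w)$ is almost periodic and not
identically zero. So there are $c>0$ and $r>1$ such that every ball of
radius $r-1$ contains a point where its modulus is at least $c$. By
\eqref{eq:rankone} we can write $\Theta_y(u,v)=\alpha(u)\beta(v)$ with
continuous $\alpha,\beta$. Let $\tilde\alpha(w)$ and $\tilde\beta(w)$
be the maxima of $|\alpha|$ and $|\beta|$ on the closed ball of radius
$r$ about $w$. For $|a|\le1$ the function
$$
\tilde\alpha(w+a)\tilde\beta(w)=\max_{|u|,|v|\le r}
\Big|\sum_{z\in Z}c_ze^{y(z)}\overline{\Phi_{u+a,v}(z)}e^{-2\pi i[w,z]}\Big|
$$
is almost periodic in $w$. It lies between $c$ and a constant
independent of $a$. So if $\psi=\log\tilde\alpha$, the increments
$\psi(w+a)-\psi(w)$, $|a|\le1$, are uniformly bounded and almost
periodic.

Let $p_j$ be the mean value of $\psi(w+e_j)-\psi(w)$, and let
$\psi_R(w)$ be the average of $\psi$ on $w+[0,R]^D$. Then
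$\psi_R(w+e_j)-\psi_R(w)\to p_j$ uniformly as $R\to\infty$, while
$\psi_R-\psi$ is bounded for each $R$. Hence, with
$p=(p_1,\dots,p_D)$,
\begin{equation}\label{eq:slope}
|\psi(w+a)-\psi(w)-p\cdot a|\le\varepsilon|a|+C_\varepsilon
\qquad\text{for all }w,a\in\R^D,\ \varepsilon>0.
\end{equation}
Estimating a Fourier coefficient by the supremum, we get for $a\in Z$
$$
|c_a|e^{y(a)}\le\sup_w|\Theta_y(w+a,w)|
\le C\sup_we^{\psi(w+a)-\psi(w)}
\le C'_\varepsilon e^{p\cdot a+\varepsilon|a|}.
$$
Thus $y-p\in\mathcal Y$.

Suppose that also $y-p'\in\mathcal Y$. The series for $\Theta_y$ and
the polynomial growth of $Z$ give
$|\Theta_y(u,v)|\le C_\varepsilon e^{p'\cdot(u-v)+\varepsilon|u-v|}$.
Fixing $v$ with $\beta(v)\ne0$, we obtain
$\psi(u)\le p'\cdot u+\varepsilon|u|+C_\varepsilon'$ for all $u$ and
$\varepsilon>0$. By \eqref{eq:slope} this forces $p'=p$.
\end{proof}

\medskip
\begin{proof}[Proof of Proposition \ref{pr:main} when $A(\mu,\nu)$ is a measure]
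For $f\in\Gamma$ let $f^\star\in\mathcal Y^*$ be the functional
$y\mapsto y(f)$. By Lemma \ref{lem:linear}, the map
$f\mapsto(f,f^\star)$ embeds $\Gamma$ as a lattice in
$\R^D\times\mathcal Y^*$. Hence
$$
L=\{f\in\Gamma:\ f^\star=0\}
$$
is a discrete subgroup of $\R^D$. Outside countably many proper
subspaces of $\mathcal Y$, the elements $\ell\in\mathcal Y$ have
kernel exactly $L$. We show that every such $\ell$ is bounded above on
$Z$.

For a unit vector $e\in\R^D$, Lemma \ref{lem:relations} gives a
relation $F$ whose elements are distinct modulo $L\cap e^\perp$. Let
$f_0\in F$ minimize the pair $(\ell(f),-e\cdot f)$ in the
lexicographic order. Each non-zero $h\in F-f_0$ satisfies either
$\ell(h)>0$, or $\ell(h)=0$ and $e\cdot h<0$. This remains true for
unit vectors close to $e$. By the compactness of the sphere and
\eqref{eq:neighbour}, there are $C>1$ and $\eta,R_0>0$ with the
following property. For every $z\in Z$ with $|z|\ge R_0$ there is
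$h\in\Gamma$ such that $|h|\le C$, $|c_{z+h}|\ge|c_z|/C$, and
$$
\text{either}\quad \ell(h)\ge\eta,\qquad\text{or}\quad
\ell(h)=0\ \text{ and }\ |z+h|\le|z|-\eta .
$$

Fix $\lambda>(\log C)/\eta$. For $t>(\lambda C+\log C)/\eta$ consider
$$
\Psi_t(z)=\log|c_z|+t\ell(z)-\lambda|z|,\qquad z\in Z.
$$
Since $t\ell\in\mathcal Y$, this function tends to $-\infty$ at
infinity, and so it attains its maximum. In both of the cases above
$\Psi_t(z+h)>\Psi_t(z)$. The maximum is therefore attained in the
finite set $Z_0=\{z\in Z:|z|<R_0\}$, which does not depend on $t$.
Dividing $\Psi_t(z)\le\max_{Z_0}\Psi_t$ by $t$ and letting
$t\to\infty$, we get $\ell(z)\le\max_{Z_0}\ell$ for every $z\in Z$.

The maps $\ell$ under consideration form a symmetric set which spans
$\mathcal Y$. So $\{z^\star:z\in Z\}$ is bounded. If $L$ had rank less
than $D$, Lemma \ref{lem:relations} would give a relation on which
$\ell$ is injective. By \eqref{eq:neighbour} we could then move from
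any point of $Z$ to another one while increasing $\ell$ by at least a
fixed positive amount, which is impossible. Thus $L$ is a lattice.

Every coset of $L$ which meets $Z$ now contains a point $f$ with
$(f,f^\star)$ in a fixed bounded set. There are only finitely many
such $f$, and Lemma \ref{lem:finite}(c) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:main} for arbitrary order]
Let $V=A(\mu,\nu)$ have order $n\ge1$. For $c\in E_n$, Leibniz's rule
shows that
$$
\lim_{t\to\infty}t^{-n}J_{-tw}c=P_c(w)\delta_0,
$$
where $P_c$ is a homogeneous polynomial of degree $n$. It depends
linearly on $c$, vanishes identically exactly when $c$ has order less
than $n$, and is unchanged if $c$ is replaced by $J_uc$. Let
$\mathcal P$ be the span of the polynomials $P_{c_z}$, $z\in Z$. We
argue by induction on $n$ and, for fixed $n$, on $\dim\mathcal P$.

Choose $w_0$ at which some element of $\mathcal P$ is non-zero. By
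Dirichlet's approximation theorem there are $t_j\to\infty$ such that
$w_j=t_jw_0$ satisfies $e^{2\pi i[w_j,z]}\to1$ for every $z\in Z$.
With $N$ as in Lemma \ref{lem:local}(b), put
$$
\mu_j=t_j^{-n}\nu_N^*(w_j)\rho(-w_j)\mu,\qquad
\nu_j=\nu_N^*(w_j)^{-1}\rho(-w_j)\nu .
$$
By that lemma $G_{\mu_j}(u)$ and $G_{\nu_j}(u)$ are $O(\br u^N)$
uniformly in $j$. So along a subsequence $\mu_j\to\mu_\infty$ and
$\nu_j\to\nu_\infty$ in $\Sc'$. Since
$A(\mu_j,\nu_j)=t_j^{-n}J_{-w_j}V$, we have
$$
A(\mu_\infty,\nu_\infty)=\sum_{z\in Z}P_{c_z}(w_0)\delta_z\ne0 .
$$
The $\nu_j$ satisfy \eqref{eq:reg} with the same constants as $\nu$,
and $G_{\nu_j}\to G_{\nu_\infty}$ locally uniformly. Hence
$\nu_\infty$ is regular. By the case of measures and Lemma
\ref{lem:finite}(a), $\mu_\infty$ is $L$-finite for a lattice $L$ on
which the operators $\rho(l)$ commute. Let $l_1,\dots,l_D$ be a basis
of $L$. Choose non-zero polynomials $q_i$ with
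$q_i(\rho(l_i))\mu_\infty=0$, and put $\mu^{i}=q_i(\rho(l_i))\mu$.

If all the $\mu^i$ vanish, then $\mu$ is $L$-finite. Suppose that some
$\mu^i\ne0$. By \eqref{eq:cov}, $A(\mu^i,\nu)$ has discrete support
and order at most $n$. The polynomial of degree $n$ attached to it at
any point is a linear combination of the $P_{c_z}$. Its value at $w_0$
is the mass at that point of
$A(q_i(\rho(l_i))\mu_\infty,\nu_\infty)$, which is zero. So these
polynomials lie in a proper subspace of $\mathcal P$. By the induction
hypothesis applied to $(\mu^i,\nu)$, the distribution $\nu$ is
$L'$-finite for some lattice $L'$.

In either case one of the regular distributions $\mu,\nu$ is finite
with respect to a lattice. By Lemma \ref{lem:finite}(c) so is the
other, with respect to the same lattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume $\mu\ne0$. By \eqref{eq:WA}, condition (i) says that
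$A(\mu,\mu)$ has discrete support, and (ii) says that
$A(\mu,\check\mu)$ has discrete support and is slowly increasing. In
both cases Lemma \ref{lem:regular}, Proposition \ref{pr:main} and
Lemma \ref{lem:finite}(a) give (iii).

If (iii) holds, then $\mu$ and $\check\mu$ are $L$-finite for the same
lattice $L$. Lemma \ref{lem:finite}(b) gives the last assertion of the
theorem, and with it (i). It also gives (ii), because a tempered
distribution with u.d.\ support has polynomially bounded coefficients
\cite[Lemma 2]{BFGO1}.
\end{proof}

\begin{corollary}\label{cor:fq}
$W(\mu)$ is a Fourier quasicrystal if and only if $\mu$ is a
metaplectic image of a finite linear combination of time-frequency
shifts of $\sum_{n\in\Z^d}\delta_n$.
\end{corollary}

\begin{proof}
The ambiguity function of $\sum\delta_n$ is
$\sum_{m,k\in\Z^d}(-1)^{m\cdot k}\delta_{(m,k)}$, so the condition is
sufficient by \eqref{eq:WA} and \eqref{eq:cov}.

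Conversely, let $W(\mu)\ne0$ be a Fourier quasicrystal. Then $\mu$ is
$S\Z^D$-finite for some symplectic $S$, and $G_\mu$ is bounded by Lemma
\ref{lem:local}(b) with $n=0$. The commuting operators $\rho(l)$,
$l\in S\Z^D$, preserve the norm $\sup|G_f|$ on the finite-dimensional
span of the $\rho(l)\mu$. So $\mu$ is a finite sum of joint
eigenvectors with unimodular eigenvalues. If $\widehat S\sigma$ is
such an eigenvector, the integer modulations force
$\sigma=\sum a_n\delta_{n+\tau}$, and the integer translations force
$a_n=a_0e^{2\pi i\theta\cdot n}$.
\end{proof}

\begin{remark}{\rm
The Gaussian spectrogram $|G_\mu|^2$ has the same spectrum as
$W(\mu)$. So Theorem \ref{th:main} also describes all signals whose
Gaussian spectrogram has a discrete spectrum.}
\end{remark}

\section{The proofs of Theorems \ref{th:wild} and \ref{th:two}}
\label{sec:examples}

Let $\mathcal C$ be the space of measures on $\R$ which are
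$P$-periodic and supported in $\Z/P'$ for some positive integers
$P,P'$. The Fourier transform preserves $\mathcal C$ and interchanges
$P$ and $P'$. The Wigner transform of such a measure is a measure
supported in $\frac1{2P'}\Z\times\frac1{2P}\Z$.

We say that $\sigma\in\mathcal C$ has property $(G_R)$ if there are an
integer period $P$ of $\sigma$ and a non-empty open interval $I$ such
that $O=I+P\Z$ satisfies
$$
|s+t|>2R\qquad\text{for all }s\in O,\ t\in O\cup\supp\sigma .
$$
In that case $\sigma$ vanishes on an interval of length $4R$.
Moreover, $W(f,h)$ is supported where $x$ lies in the closure of
$\frac12(\supp f+\supp h)$. So for every $\xi\in\mathcal C$ supported
in $O$,
\begin{equation}\label{eq:invisible}
W(\sigma+\xi)=W(\sigma)\qquad\text{on the strip }|x|<R.
\end{equation}
We use this freedom to create a much longer gap on the Fourier side.
Let $\|\cdot\|_*$ be the norm dual to
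$\sum_{j\le2}(\|f^{(j)}\|_1+\|\widehat f^{\,(j)}\|_1)$. It is
invariant under the Fourier transform.

\begin{lemma}\label{lem:step}
Let $\sigma\in\mathcal C$ have property $(G_R)$, and let
$R',\varepsilon>0$. There is $\xi\in\mathcal C$, supported in $O$,
such that $\|\xi\|_*<\varepsilon$ and $\widehat{\sigma+\xi}$ has
property $(G_{R'})$.
\end{lemma}

\begin{proof}
Let $\supp\sigma\subset\Z/P'$ and put $a=2R'+2$. Distinct exponentials
are linearly independent on $I$. So there is a finite-dimensional
space $\mathcal E$ of smooth $P$-periodic functions supported in $O$
on which the Fourier coefficients at the frequencies $k/P$,
$|k|\le aP$, are linear coordinates. For a large multiple $m$ of $P'$
and $\varphi\in\mathcal E$ put
$$
\xi=e^{2\pi imx}\varphi(x)\,\frac1{4m}\sum_{n\in\Z}\delta_{n/(4m)} .
$$
The mass of $\widehat\xi$ at $m+k/P$ is a Riemann sum for the Fourier
coefficient of $\varphi$ at $k/P$. Since $\widehat\sigma$ is
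$P'$-periodic, its mass at $m+k/P$ does not depend on $m$. So for
large $m$ we can choose $\varphi=\varphi_m$, bounded in $\mathcal E$,
such that $\widehat{\sigma+\xi}$ vanishes on $[m-a,m+a]$.

The measure $\widehat{\sigma+\xi}$ has period $4m$. For large $m$ it
therefore has property $(G_{R'})$, with the set $(-m-1,-m+1)+4m\Z$ in
place of $O$. Finally, Poisson's formula gives
$$
\Big|\int f\,d\xi\Big|
=\Big|\sum_{j\in\Z}\widehat{\varphi_mf}\big((4j-1)m\big)\Big|
\le Cm^{-2}\sum_{j\le2}\|f^{(j)}\|_1 ,
$$
so $\|\xi\|_*\to0$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wild}]
For each $n$ there is a number $\lambda_n$ such that a non-zero
distribution satisfying \eqref{eq:reg} with $C=M=r=n$ cannot vanish on
an interval of length $\lambda_n$. This follows from Lemma
\ref{lem:local}(a), applied to a test function $f$ supported near the
centre of the interval. Choose $1=R_1<R_2<\cdots$ tending to infinity,
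with $4R_n\ge\lambda_n$ for $n\ge2$.

The measure $\sigma_1=\sum_k\delta_{12k}$ has property $(G_1)$, with
$I=(\frac52,\frac72)$. By Lemma \ref{lem:step} we define successively
$\sigma_{n+1}=\widehat{\sigma_n+\xi_n}$ with property $(G_{R_{n+1}})$.
Let $\mu_n$ be obtained from $\sigma_n$ by $n-1$ inverse Fourier
transforms. The Fourier transform acts on $W(f)$ and on $|G_f|$ by a
rotation. So by \eqref{eq:invisible},
$$
W(\mu_{n+1})=W(\mu_n)\qquad\text{on the disc }|z|<R_n .
$$
In particular each $W(\mu_n)$ has an atom at the origin, and
$\mu_n\ne0$.

For $n\ge2$ the distribution $\sigma_n$, and hence $\mu_n$, violates
\eqref{eq:reg} with $C=M=r=n$ at some pair of points $(u_n,w_n)$. This
strict inequality is stable under perturbations of small norm
$\|\cdot\|_*$. We choose the norms
$\|\mu_{n+1}-\mu_n\|_*=\|\xi_n\|_*$ so small that $\mu_n$ converges to
some $\mu\in\Sc'(\R)$ for which all these inequalities persist. Then
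$\mu$ is non-zero and is not regular.

On the disc $|z|<R_n$ we have $W(\mu)=W(\mu_n)$. So $W(\mu)$ is a
measure whose support is a discrete subset of $\Q^2$. The rational
points in a translate of a lattice, if there are any, form a coset of
a finitely generated subgroup of $\Q^2$, and so they have bounded
denominators. If finitely many translates of lattices covered the
support, it would therefore be u.d. Then $W(\mu)$ would be slowly
increasing, and by Lemma \ref{lem:regular} $\check\mu$, and hence
$\mu$, would be regular. This is a contradiction.
\end{proof}

The second construction uses the transfer matrices of a quasi-periodic
recurrence with values in $SU(2)$.

\begin{proof}[Proof of Theorem \ref{th:two}]
Put
$$
U(x)=\begin{pmatrix}e^{2\pi ix}&0\\0&e^{-2\pi ix}\end{pmatrix},\qquad
B(x)=U(x)\begin{pmatrix}\cos2\pi x&-\sin2\pi x\\ \sin2\pi x&\cos2\pi x\end{pmatrix}U(x).
$$
Then $B$ is a trigonometric polynomial of degree $3$ with values in
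$SU(2)$, and $B(-x)=B(x)^{-1}$. Fix $\theta\in\R$ such that
$e^{2\pi i\theta}$ is transcendental. Define $Y_0=\mathrm{Id}$ and
$Y_{n+1}=B((2n+1)\theta)Y_n$ for $n\in\Z$. The symmetry of $B$ gives
$Y_{-n}=Y_n$. Let $(a_n,b_n)$ be the first row of $Y_n$, and put
$$
\mu_1=\sum_na_n\delta_n,\qquad \mu_2=\sum_nb_n\delta_n .
$$
Both measures are even. By \eqref{eq:WA}, the distribution
$W(\mu_1)+W(\mu_2)$ and its Fourier transform are obtained from
$V=A(\mu_1)+A(\mu_2)$ by linear changes of variables and constant
factors. So it suffices to study $V$.

For $h\ge1$ let $P_h(x)=\sum_{|k|\le3h}p_{h,k}e^{2\pi ikx}$ be the
upper left entry of
$$
B(x+(h-1)\theta)\,B(x+(h-3)\theta)\cdots B(x-(h-1)\theta).
$$
Put $P_0=1$ and $P_{-h}=\overline{P_h}$, with coefficients $p_{-h,k}$.
Then $|p_{h,k}|\le1$, and
$$
a_n\overline{a_m}+b_n\overline{b_m}=(Y_nY_m^{-1})_{11}
=P_{n-m}((n+m)\theta).
$$
Poisson's formula now gives
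\begin{align*}
V&=\sum_{h}\delta_h(x)\sum_mP_h((2m+h)\theta)e^{-2\pi i\omega(m+h/2)}\\
&=\sum_{h,j\in\Z}\ \sum_{|k|\le3|h|}(-1)^{hj}p_{h,k}\,\delta_{(h,\,j+2k\theta)} .
\end{align*}
The points in this sum are distinct, and $O(R^3)$ of them lie in the
disc of radius $R$. The number of atoms on the segment
$\{h\}\times[0,1)$ is the number of non-zero coefficients of $P_h$.
Finitely many translates of lattices have a bounded number of points
on such a segment, so it remains to show that this number is
unbounded.

Each $p_{h,k}$ is a Laurent polynomial in $e^{2\pi i\theta}$ with
coefficients in $\Q(i)$. It is non-zero for our $\theta$ as soon as it
is non-zero for $\theta=0$. For $\theta=0$ we have
$P_h+\overline{P_h}=\tr B^h$. With $\zeta=e^{2\pi ix}$,
$$
\tr B=\tfrac12(\zeta^3+\zeta+\zeta^{-1}+\zeta^{-3}).
$$
Near $\zeta=\infty$ the eigenvalues of $B$ are $\lambda^{\pm1}$, where
$\lambda=\frac12\zeta^3(1+\zeta^{-2}+\cdots)$ and the bracket is a
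power series in $\zeta^{-2}$. For fixed $j$ and $h>j$, the coefficient
of $\zeta^{3h-2j}$ in $\tr B^h=\lambda^h+\lambda^{-h}$ is $2^{-h}$
times a polynomial in $h$ with leading term $h^j/j!$. It is non-zero
for large $h$. Hence the number of non-zero coefficients of $P_h$
tends to infinity.
\end{proof}

Tensor products with $\sum_{n\in\Z^{d-1}}\delta_n$ give examples of
both kinds in every dimension.

\section{The matrix-Wigner transform}\label{sec:matrix}

Let $T=(T_{ij})_{i,j=1,2}$ be an invertible real matrix with
$d\times d$ blocks. The matrix-Wigner transform is
$$
W_T(\mu,\nu)(x,\omega)=\int\mu(T_{11}x+T_{12}t)
\overline{\nu(T_{21}x+T_{22}t)}\,e^{-2\pi i\omega\cdot t}dt,
$$
extended to tempered distributions in the usual way. We assume that
$T_{12}$ and $T_{22}$ are invertible. This is equivalent to the
condition used in \cite{BFGO1}, that the two upper blocks of $T^{-1}$
be invertible. It holds for the cross-Wigner transform, the ambiguity
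function and the short-time Fourier transform.

\begin{theorem}\label{th:matrix}
Let $\mu,\nu\in\Sc'(\R^d)\setminus\{0\}$. If $W_T(\mu,\nu)$ has
discrete support and is slowly increasing, then $\mu$ and $\nu$ are
metaplectic images of generalized Dirac combs. Moreover, the support
of $W_T(\mu,\nu)$ is contained in finitely many translates of a
lattice.
\end{theorem}

\begin{proof}
Put $\tilde\nu=\nu\circ(T_{22}T_{12}^{-1})$ and
$T_0=T_{11}-T_{12}T_{22}^{-1}T_{21}$. The matrix $T_0$ is invertible
because $T$ is. The substitution $s=T_{11}x+T_{12}t$ gives
$$
W_T(\mu,\nu)(x,\omega)=|\det T_{12}|^{-1}e^{iq(x,\omega)}
A(\mu,\tilde\nu)\big(T_0x,(T_{12}^{-1})^{\rm t}\omega\big),
$$
where $q$ is a real quadratic form. So $A(\mu,\tilde\nu)$ has discrete
support and is slowly increasing. Linear changes of variables are
multiples of metaplectic operators, and the theorem follows from Lemma
\ref{lem:regular}, Proposition \ref{pr:main} and Lemma
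\ref{lem:finite}.
\end{proof}

\begin{remark}{\rm
Some condition on $T$ is necessary. For
$T={\rm diag}(\mathrm{Id},-\mathrm{Id})$ one has
$W_T(\mu,\mu)=\mu\otimes\overline{\widehat\mu}$. This has discrete
support and is slowly increasing for the aperiodic measures of
\cite{KS}.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} L. Alon, M. Kummer, A characterization of uniformly
discrete crystalline measures with unit weights, arXiv:2611.24286.

\bibitem{Be} G. M. Bergman, The logarithmic limit-set of an algebraic
variety, Trans. Amer. Math. Soc. 157 (1971), 459--469.

\bibitem{BS} R. Bieri, R. Strebel, Valuations and finitely presented
metabelian groups, Proc. London Math. Soc. 41 (1980), 439--464.

\bibitem{BFGO1} P. Boggiatto, C. Fern\'andez, A. Galbis, A. Oliaro,
Wigner transform and quasicrystals, arXiv:2106.09364.

\bibitem{BFGO2} P. Boggiatto, C. Fern\'andez, A. Galbis, A. Oliaro,
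Detecting quasicrystals with quadratic time-frequency distributions,
arXiv:2405.01907.

\bibitem{BG} C. J. B. Brookes, J. R. J. Groves, Modules over crossed
products of a division ring by a free abelian group I, J. Algebra 229
(2000), 25--54.

\bibitem{Fa} S. Yu. Favorov, A crystalline measure that is not a
Fourier quasicrystal, Anal. Math. 50 (2024).

\bibitem{Fo} G. B. Folland, \emph{Harmonic Analysis in Phase Space},
Princeton University Press, 1989.

\bibitem{Gr} K. Gr\"ochenig, \emph{Foundations of Time-Frequency
Analysis}, Birkh\"auser, 2001.

\bibitem{Gu} A. P. Guinand, Concordance and the harmonic analysis of
sequences, Acta Math. 101 (1959), 235--271.

\bibitem{Ko} M. N. Kolountzakis, Fourier pairs of discrete support
with little structure, J. Fourier Anal. Appl. 22 (2016), 1--5.

\bibitem{KNS} A. Kulikov, F. Nazarov, M. Sodin, Fourier uniqueness and
non-uniqueness pairs, arXiv:2306.14013.

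\bibitem{KS} P. Kurasov, P. Sarnak, Stable polynomials and crystalline
measures, J. Math. Phys. 61 (2020), 083501.

\bibitem{LO1} N. Lev, A. Olevskii, Quasicrystals and Poisson's
summation formula, Invent. Math. 200 (2015), 585--606.

\bibitem{LO2} N. Lev, A. Olevskii, Quasicrystals with discrete support
and spectrum, Rev. Mat. Iberoam. 32 (2016), 1341--1352.

\bibitem{LR} N. Lev, G. Reti, Crystalline temperate distributions with
uniformly discrete support and spectrum, arXiv:2101.04092.

\bibitem{Me} Y. Meyer, Measures with locally finite support and
spectrum, Proc. Natl. Acad. Sci. USA 113 (2016), 3152--3158.

\bibitem{OU} A. Olevskii, A. Ulanovskii, Fourier quasicrystals with
unit masses, C. R. Math. Acad. Sci. Paris 358 (2020), 1207--1211.

\bibitem{We} D. Wei, Fourier quasicrystals with positive integer
masses are sections of Lee--Yang cycles, arXiv:2610.10652.

\end{thebibliography}

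\end{document}
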